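\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\bn}{\mathbf n}
\newcommand{\M}{\mathcal M}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}

\begin{document}

\title[Bound states of operators of product type]{A Sharp Cwikel--Lieb--Rozenblum Inequality for Operators of Product Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$ and $d\ge 2$, and let $T(D)$ be the Fourier multiplier on $\R^{n_1}\times\cdots\times\R^{n_d}$ with symbol $\prod_{i}|\xi_i|^{n_i/p}$. Given a potential $V\ge0$, we consider the number of negative eigenvalues of $T(D)-V$. The classical phase space volume is infinite for every nonzero $V$, so the known forms of the Cwikel--Lieb--Rozenblum inequality give no information. We prove that this number is at most
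\[
(\gamma+\ve)\,I\log_+^{d-1}I+C_\ve I,\qquad I=\int V^p\,dx,
\]
where $\gamma$ is an explicit semiclassical constant. The space $L^p$, the power of the logarithm and the constant $\gamma$ are all optimal, since we also prove a matching Weyl law for every potential. More generally, for sums of monomials in $|\xi_1|,\dots,|\xi_d|$ we show that the optimal power of the logarithm is the codimension of the linear span of a face of the Newton polyhedron.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a nonnegative measurable function on $\rn$. We denote by $T(D)$ the operator that multiplies the Fourier transform
\[
\wh u(\xi)=\int_{\rn}u(x)e^{-2\pi i x\cdot\xi}\,dx
\]
by $T$. Given a measurable function $V\ge 0$, we let $N(T,V)$ be the supremum of the dimensions of the subspaces of $L^2(\rn)$ whose nonzero elements satisfy
\[
\int_{\rn}T|\wh u|^2\,d\xi<\int_{\rn}V|u|^2\,dx .
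\]
When $T(D)-V$ is defined by its quadratic form, this is the dimension of its negative spectral subspace, that is, the number of bound states.

Estimating $N(T,V)$ by the size of $V$ is a basic problem of spectral theory. The theorem of Cwikel \cite{Cw}, Lieb \cite{Li} and Rozenblum \cite{Ro}, in the form given by Cwikel, says that
\begin{equation}\label{CLR}
N(T,V)\le C\int_{\rn}V^p\,dx
\end{equation}
if $1<p<\infty$ and $1/T\in L^{p,\infty}(\rn)$. We refer to \cite{FLW} for its history and applications. Hoang, Hundertmark, Richter and Vugalter \cite[Theorem 1.3]{HHRV} extended it to general symbols. They proved that
\begin{equation}\label{HHRVbound}
N(T,V)\le C\int_{\rn}G(CV(x))\,dx,\qquad G(u)=u\int_{\{T<u\}}\frac{d\xi}{T(\xi)} .
\end{equation}
They also showed that arbitrarily weak potentials create bound states if $1/T$ is not locally integrable. They asked what happens in the remaining case, where $1/T$ is locally integrable but the integral defining $G$ diverges at infinity \cite[Remarks 1.4(v)]{HHRV}. In the example they give, the negative spectrum is never discrete, and no bound is possible.

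In this paper we answer this question for symbols of product type. We write
\[
\rn=\R^{n_1}\times\cdots\times\R^{n_d},\qquad \xi=(\xi_1,\dots,\xi_d),\qquad \bn=(n_1,\dots,n_d),
\]
where $d\ge2$, and we set
\[
\tau(\xi)=|\xi_1|^{n_1}\cdots|\xi_d|^{n_d},\qquad \gamma=\frac{v_{n_1}\cdots v_{n_d}}{(d-1)!}.
\]
Here $v_m$ is the volume of the unit ball of $\R^m$. The symbol $T=\tau^{1/p}$, $p>1$, defines a homogeneous Sobolev space of dominating mixed smoothness. The function $1/T$ is locally integrable, but the hyperbolic crosses $\{T<u\}$ have infinite measure. Hence the right-hand side of \eqref{HHRVbound} and the volume of $\{(x,\xi):T(\xi)<V(x)\}$ are infinite unless $V=0$ a.e.

Logarithmic factors are known to occur in related problems. They appear in the spectral asymptotics of tensor products, see Karol', Nazarov and Nikitin \cite{KNN}, who also treat continuous weights on a cube, and Gramchev, Pilipovi\'c, Rodino and Vindas \cite{GPRV}. They appear as well in Simon's work \cite{Si} on operators with infinite phase space volume, and in Barsegyan's Lieb--Thirring inequalities for mixed derivatives in the plane \cite{Bar}. These results do not bound $N(\tau^{1/p},V)$ for general $V\in L^p$. Our main theorem provides such a bound, with the best leading constant.

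\begin{Theorem}\label{main}
Let $d\ge2$ and $1<p<\infty$. For every $\ve>0$ there is a constant $C=C(\ve,p,\bn)$ such that all nonnegative $V\in L^p(\rn)$ satisfy
\begin{equation}\label{mainineq}
N(\tau^{1/p},V)\le(\gamma+\ve)\,I\log_+^{d-1}I+CI,\qquad I=\int_{\rn}V^p\,dx .
\end{equation}
Moreover, for every measurable $V\ge0$ we have
\begin{equation}\label{weyl}
\lim_{\lambda\to\infty}\frac{N(\tau^{1/p},\lambda V)}{\lambda^p\log^{d-1}(\lambda^p)}=\gamma\int_{\rn}V^p\,dx ,
\end{equation}
whether the right-hand side is finite or not.
\end{Theorem}

By \eqref{weyl}, the constant $\gamma$ in \eqref{mainineq} cannot be lowered, and $L^p$ is exactly the class of potentials with this rate of growth. Taking $V$ to be constant on large cubes, we also see that no bound of the form $\int G(V)\,dx$, with $G$ finite, can hold.

For example, the operator $\Delta_x\Delta_y-V$ on $\R^3\times\R^3$ has at most
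\[
\Big(\frac1{36\pi^4}+o(1)\Big)I\log I,\qquad I=\int_{\R^6}V^{3/2},
\]
negative eigenvalues as $I\to\infty$, uniformly in $V$. This uniformity is a multiparameter phenomenon. For the Laplacian, the best constant in \eqref{CLR} is strictly larger than the semiclassical one (see \cite{HR,FLW}), and distant copies of one potential show that the gap persists for large $I$.

The first step in the proof identifies the power of the logarithm, and it applies to many more symbols.

\begin{Theorem}\label{newton}
Let $\mathcal A\subset[0,\infty)^d$ be a finite set and let
\[
T(\xi)=\sum_{\alpha\in\mathcal A}|\xi_1|^{\alpha_1}\cdots|\xi_d|^{\alpha_d}.
\]
Let $1<p<\infty$ and assume that $\bn/p$ lies in the convex hull of $\mathcal A$. Let $F$ be the smallest face of the convex hull that contains $\bn/p$, possibly the whole hull, and put $\kappa=d-\dim\operatorname{span}F$. Then there is a constant $C=C(\mathcal A,p,\bn)$ such that all nonnegative $V\in L^p(\rn)$ satisfy
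\begin{equation}\label{newtonineq}
N(T,V)\le C\,I\log^{\kappa}(e+I),\qquad I=\int_{\rn}V^p\,dx .
\end{equation}
Conversely, there is $c>0$ such that for every sufficiently large $I$ one can find $V\ge 0$ with $\int V^p\,dx=I$ and $N(T,V)\ge c\,I\log^\kappa I$.
\end{Theorem}

In particular, such a symbol satisfies \eqref{CLR} if and only if $F$ spans $\R^d$. The case $T=|\xi|^2$, $p=n/2>1$, is the classical inequality. If $T$ is comparable to $\prod_i(1+|\xi_i|)^{s_i}$, if $1/p=\min_i s_i/n_i\in(0,1)$, and if exactly $m$ indices attain this minimum, then $\kappa=m-1$. For this symbol \eqref{HHRVbound} requires the local integrability of $V^p\log_+^{m-1}V$, whereas \eqref{newtonineq} requires only $V\in L^p$.

Theorem~\ref{main} has the following consequences, which are asymptotic forms of the inequalities of P\'olya and of Lieb and Thirring with semiclassical constants.

\begin{Corollary}\label{cor}
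Let $\ve,s>0$. There is $C=C(\ve,s,\bn)$ with the following properties.

\textup{(a)} Let $\Omega\subset\rn$ have finite measure, let $E>0$ and put $J=E|\Omega|$. A subspace of $L^2(\Omega)$ whose nonzero elements satisfy $\int\tau^s|\wh u|^2\,d\xi<E^s\|u\|_2^2$ has dimension at most $(\g{}+\ve)J\log_+^{d-1}J+CJ$.

\textup{(b)} If $s<1$ and $u_1,\dots,u_m$ are orthonormal in $L^2(\rn)$, then
\[
\sum_{j=1}^m\int_{\rn}\tau^s|\wh{u_j}|^2\,d\xi\ge
\frac{\big((\gamma+\ve)\log^{d-1}m+C\big)^{-s}}{1+s}\int_{\rn}\Big(\sum_{j=1}^m|u_j|^2\Big)^{1+s}dx .
\]
\end{Corollary}

Several ingredients of the proof are classical. Counting the boxes on which the potential exceeds the kinetic energy is the method of Fefferman and Phong \cite{Fe}; Tachizawa \cite{Ta} combined it with weighted Littlewood--Paley theory. Lemma~\ref{count} is an $L^2$ argument in the manner of C\'ordoba \cite{Co}, and is related to Wojtaszczyk's estimates for the multivariate Haar system \cite{Wo}. The decomposition in Section~\ref{S:general} is a variant of Cwikel's \cite{Cw}.

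The sharp constant rests on two further points. First, up to an error containing one logarithm less, the Birman--Schwinger operator splits into a direct sum over small frequency cells, however rough the potential is. Second, the Loomis--Whitney inequality limits the number of shapes of cells that contribute at a typical point.

We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if also $B\lesssim A$. The constant $C$ may change from line to line and never depends on $V$. The Lebesgue measure and the characteristic function of a set $E$ are $|E|$ and $\chi_E$. The sum of the coordinates of an integer vector $k$ is denoted by $\bar k$.

\section{Background material}

For a bounded operator $A$ on a Hilbert space and $s>0$, let $\nu(s,A)$ be the supremum of the dimensions of the subspaces whose nonzero elements satisfy $\|Af\|>s\|f\|$. For compact $A$ this is the number of singular values exceeding $s$. It is additive over orthogonal direct sums, it does not increase when $A$ is multiplied by a contraction, and it vanishes exactly when $\|A\|\le s$. Furthermore (see \cite{BS}),
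\begin{gather}
\nu(s+t,A+B)\le\nu(s,A)+\nu(t,B),\label{fan}\\
\nu(s,A)=\nu(s^2,A^*A),\qquad \nu(s,A)\le s^{-2}\|A\|_{\HS}^2 .\label{cheb}
\end{gather}

We will use the following known results.

\smallskip
\noindent (i) For $0<\theta<1/2$, the operator $\tau(D)^{-\theta}$ maps $L^2$ to $L^q$ and $L^{q'}$ to $L^2$, where $1/q=1/2-\theta$. This is the Hardy--Littlewood--Sobolev inequality, applied in each factor of $\rn$ with the help of Minkowski's inequality.

\smallskip
\noindent (ii) The strong maximal operator $\M$, given by the supremum of the averages over all open rectangles with sides parallel to the axes that contain the point, is bounded on $L^q(\rn)$ for $1<q<\infty$.

\smallskip
\noindent (iii) Let $0\le\varphi\le1$ be smooth and supported in $[1/2,2]$, with $\sum_{j\in\Z}\varphi(2^{-j}r)=1$ for $r>0$. For $k\in\Z^d$ put $\varphi_k(\xi)=\prod_i\varphi(2^{-k_i}|\xi_i|)$. If $W$ is a weight with $\M W\le C_0W$ a.e., then
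\begin{equation}\label{LP}
\int_{\rn}|u|^2W\,dx\le C\sum_{k\in\Z^d}\int_{\rn}|\varphi_k(D)u|^2W\,dx,\qquad u\in L^2(\rn),
\end{equation}
where $C$ depends on $W$ only through $C_0$. Indeed, $W$ is an $A_1$ weight in each variable $x_i$, uniformly in the others. So for finite sums of the $\varphi_k(D)u$ one iterates the weighted Littlewood--Paley inequality of Kurtz \cite{Ku}, and Fatou's lemma gives the general case.

\smallskip
\noindent (iv) If $\ell_1,\dots,\ell_d\ge0$ are functions on $\rn$ and $\ell_i$ does not depend on $x_i\in\R^{n_i}$, then
\begin{equation}\label{LW}
\int_{\rn}(\ell_1\cdots\ell_d)^{\frac1{d-1}}\,dx\le\prod_{i=1}^d\Big(\int_{\R^{n-n_i}}\ell_i\Big)^{\frac1{d-1}} .
\end{equation}
This is the Loomis--Whitney inequality \cite{LW}; see \cite{Fi} for general product spaces.

\smallskip
For $0\le V\in L^p(\rn)$, (i) and H\"older's inequality show that
\[
A_V=V^{1/2}\,\tau(D)^{-1/(2p)}
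\]
is bounded on $L^2(\rn)$. The range of $\tau(D)^{1/(2p)}$ is dense, so the substitution $f=\tau(D)^{1/(2p)}u$ yields the Birman--Schwinger identity
\begin{equation}\label{BSid}
\nu(s,A_V)=N(\tau^{1/p},s^{-2}V),\qquad s>0 .
\end{equation}
Finally, a change of variables gives
\begin{equation}\label{dil}
N\big(\tau^{1/p},V(\cdot/L)\big)=N(\tau^{1/p},L^{n/p}V),\qquad L>0 .
\end{equation}

\section{Preliminary results}

We first reduce the counting of bound states to the counting of rectangles. For $k\in\Z^d$, let $\mathcal R_k$ be the tiling of $\rn$ by the rectangles
\[
R=\prod_{i=1}^d2^{-k_i-3}\big(m_i+[0,1)^{n_i}\big),\qquad m_i\in\Z^{n_i},
\]
and let $x_R=(2^{-k_i-3}m_i)_{i=1}^d$ be the lower corner of $R$.

\begin{Prop}\label{sampling}
Let $1<p<\infty$ and $0\le V\in L^p(\rn)$. There are a function $W\ge0$ with $\|W\|_p\le2\|V\|_p$ and a constant $c=c(p,\bn)>0$ with the following property. If $T\ge t_k>0$ on the support of $\varphi_k$ for every $k\in\Z^d$, then
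\[
N(T,V)\le\sum_{k\in\Z^d}\#\{R\in\mathcal R_k:\ W>c\,t_k\ \text{a.e.\ on }R\}.
\]
\end{Prop}

\begin{proof}
We use the iteration of Rubio de Francia (see \cite{GR}). Let $C_0$ be twice the norm of $\M$ on $L^p$, and put $W=\sum_{j\ge0}C_0^{-j}\M^jV$. Then $V\le W$, $\|W\|_p\le2\|V\|_p$ and $\M W\le C_0W$.

Choose a Schwartz function $\psi$ whose Fourier transform equals $1$ on $[-1/4,1/4]^n$ and is supported in $(-1/2,1/2)^n$. Let $\psi_R$ be the composition of $\psi$ with the natural affine map of $R$ onto $[0,1)^n$. For $u\in L^2$ and $u_k=\varphi_k(D)u$, the sampling theorem gives
\[
u_k=\sum_{R\in\mathcal R_k}u_k(x_R)\psi_R,\qquad \sum_{R\in\mathcal R_k}|R|\,|u_k(x_R)|^2=\|u_k\|_2^2 .
\]
Let $w_R$ be the essential infimum of $W$ on $R$. The decay of $\psi$ implies
\[
\sum_{R\in\mathcal R_k}|\psi_R|\lesssim1,\qquad \int_{\rn}|\psi_R|W\,dx\lesssim|R|\operatorname*{ess\,inf}_R\M W\lesssim|R|\,w_R .
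\]
By \eqref{LP} and the Cauchy--Schwarz inequality,
\[
\int_{\rn}V|u|^2\,dx\le C_1\sum_k\sum_{R\in\mathcal R_k}w_R\,|R|\,|u_k(x_R)|^2 .
\]
Suppose that $u_k(x_R)=0$ whenever $R\in\mathcal R_k$ and $C_1w_R>t_k$. Since $\sum_k\varphi_k^2\le1$, the right-hand side is then at most $\sum_kt_k\|u_k\|_2^2\le\int T|\wh u|^2\,d\xi$. Thus $N(T,V)$ does not exceed the number of these linear conditions, and we may take $c=1/C_1$.
\end{proof}

\begin{Lemma}\label{count}
Let $S\subset\Z^d$ be a set on which $\bn\cdot k$ is constant, so that all rectangles in $\bigcup_{k\in S}\mathcal R_k$ have the same volume $w$. Assume that
\[
\#\{k'\in S:|k'-k|\le r\}\le Br^\kappa,\qquad k\in S,\ r\ge1 ,
\]
where $B\ge 1$ and $\kappa\ge0$. If $m$ of these rectangles are contained in a set $\Omega$ up to null sets, then
\[
m\le C_\kappa B\,\frac{|\Omega|}{w}\log^\kappa(e+m).
\]
\end{Lemma}

\begin{proof}
We may assume that $m\ge1$. For $k,k'\in S$ we have
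\[
\sum_in_i(k_i'-k_i)_+=\frac12\sum_in_i|k_i'-k_i|\ge\frac12|k-k'|.
\]
Hence $|R\cap R'|\le w2^{-|k-k'|/2}$ if $R\in\mathcal R_k$ and $R'\in\mathcal R_{k'}$. Let $h$ be the sum of the characteristic functions of the $m$ rectangles, let $R\in\mathcal R_k$ be one of them, and put $r=1+2\log_2m$. Each $k'$ with $|k'-k|\le r$ contributes at most $w$ to $\int_Rh$, because $\mathcal R_{k'}$ is a tiling. All other rectangles together contribute at most $mw2^{-r/2}\le w$. Consequently,
\[
(mw)^2=\Big(\int_\Omega h\,dx\Big)^2\le|\Omega|\int_{\rn}h^2\,dx\le|\Omega|\,mw\,(Br^\kappa+1),
\]
which is the required estimate.
\end{proof}

\section{The power of the logarithm}

\begin{proof}[Proof of Theorem~\ref{newton}]
For $k\in\R^d$ define
\[
\delta(k)=\max_{\alpha\in\mathcal A}(\alpha-\bn/p)\cdot k\ge0 .
\]
The point $\bn/p$ lies in the relative interior of $F$. Therefore the orthogonal projection of $k$ onto $\operatorname{span}(F-F)$ has length at most $C\delta(k)$. For integers $a$ and $j\ge0$ let
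\[
S_{a,j}=\{k\in\Z^d:\ \bn\cdot k=a,\ j\le\delta(k)<j+1\}.
\]
The space $\operatorname{span}F$ is spanned by $F-F$ and $\bn$. So if $k,k'\in S_{a,j}$, then $k-k'$ lies within distance $C(1+j)$ of the $\kappa$-dimensional space $F^\perp$. Thus $S_{a,j}$ satisfies the hypothesis of Lemma~\ref{count} with $B=C(1+j)^d$ and $w\approx2^{-a}$.

We apply Proposition~\ref{sampling} with $t_k=c'2^{a/p+j}$ for $k\in S_{a,j}$. Take any finite number $m$ of the rectangles counted there. Those that correspond to $S_{a,j}$ lie in $\{W>c2^{a/p+j}\}$, so Lemma~\ref{count} gives
\begin{align*}
m&\lesssim\log^\kappa(e+m)\sum_{j\ge0}(1+j)^d\sum_{a\in\Z}2^a\,\big|\{W>c2^{a/p+j}\}\big|\\
&\lesssim\log^\kappa(e+m)\sum_{j\ge0}(1+j)^d2^{-pj}\int_{\rn}W^p\,dx\lesssim I\log^\kappa(e+m).
\end{align*}
This implies $m\lesssim(e+I)^2$, and then $m\lesssim I\log^\kappa(e+I)$. Inequality \eqref{newtonineq} follows.

We turn to the converse. As $F$ is a face, there is $z\in\R^d$ such that $(\alpha-\bn/p)\cdot z$ vanishes for $\alpha\in\mathcal A\cap F$ and is at most $-1$ for $\alpha\in\mathcal A\setminus F$. Let $r\ge1$ and set
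\[
y^0=r\big(\max_{\alpha\in\mathcal A}|\alpha|\big)z,\qquad \lambda=2^{\bn\cdot y^0/p}.
\]
Let $E$ be the set of $\xi\in\rn$ for which $y=(\log_2|\xi_i|)_{i=1}^d-y^0$ satisfies $|y|\le r$ and $\operatorname{dist}(y,F^\perp)\le1$. Then $T\lesssim\lambda$ on $E$. Since $\bn\cdot y$ is bounded for such $y$, we also have $|E|\approx\lambda^pr^\kappa$.

Put $a_i=2^{y_i^0-r}/(4n)$ and tile $\rn$ by lattice translates of $\prod_i[-a_i/2,a_i/2)^{n_i}$. Each $|\xi_i|$ varies by at most a factor of $2$ on a tile that meets $E$, so $T\lesssim\lambda$ on these tiles. Let $X$ be the space of functions whose Fourier transform is constant on each of them and zero elsewhere. With $R=\prod_i[-1/(2a_i),1/(2a_i)]^{n_i}$ we have $\dim X\ge|E||R|$.

Every $u\in X$ is the product of a trigonometric polynomial with period cell $R$ and the inverse Fourier transform of the characteristic function of the central tile. The latter factor is at least $(2/\pi)^n|R|^{-1}$ on $R$. By Parseval's identity, $\int_R|u|^2\,dx\ge(2/\pi)^{2n}\|u\|_2^2$. Hence, for a large constant $C_2$, the potential $V=C_2\lambda\chi_R$ satisfies
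\[
N(T,V)\ge|E||R|\gtrsim r^\kappa\int_{\rn}V^p\,dx,\qquad \int_{\rn}V^p\,dx=C_2^p(4n)^n2^{nr}.
\]
Since $r\ge1$ is arbitrary, the proof is complete.
\end{proof}

For the rest of the paper we put $\Phi(t)=t\log^{d-1}(e+t)$. This function is superadditive, and $\Phi(\theta t)\le\theta\Phi(t)$ for $0\le\theta\le1$. The case $\mathcal A=\{\bn/p\}$ of Theorem~\ref{newton}, together with \eqref{BSid}, yields the following estimate.

\begin{Corollary}\label{cwikel}
Let $1<r<\infty$ and $0\le U\in L^r(\rn)$. Then
\[
\nu\big(s,U^{1/2}\tau(D)^{-1/(2r)}\big)\le C(r,\bn)\,\Phi\Big(s^{-2r}\int_{\rn}U^r\,dx\Big),\qquad s>0 .
\]
\end{Corollary}

\section{The core of the proof}\label{S:core}

Here we obtain the sharp constant when the potential and the symbol are both confined to a fixed range of values. We fix $b>1$ and $1<\rho\le2$, and the constants in this section may depend on both. Let $\Omega\subset\rn$ be a set of measure $M\in(0,\infty)$, let $0\le V\le\chi_\Omega$, and define
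\[
g=\tau^{-1/(2p)}\chi_{\{1/b\le\tau<1\}},\qquad K=g(D)\,V\,g(D).
\]

Choose $\beta\in(0,1]$ so small that every cube $Q=j+[0,1]^{n_d}$, $j\in\Z^{n_d}$, satisfies
\begin{equation}\label{beta}
\beta\max_{\zeta\in Q}|\zeta|^{n_d}\ge\rho^{-d}b^{-1}\quad\Longrightarrow\quad
\max_{\zeta\in Q}|\zeta|^{n_d}\le\rho\min_{\zeta\in Q}|\zeta|^{n_d}.
\end{equation}
From now on $k$ runs over $\Z^{d-1}$. We associate with it the lengths
\[
\sigma_i=\rho^{-k_i/n_i}\quad(i<d),\qquad \sigma_d=(\rho^{\bar k}/\beta)^{1/n_d},
\]
and, for $j\in\Z^{n_d}$, the cells
\[
\omega_{k,j}=\big\{\xi:\ 1\le|\sigma_i\xi_i|^{n_i}<\rho\ \text{ for }i<d,\quad \sigma_d\xi_d\in j+[0,1)^{n_d}\big\}.
\]
Each cell is a product of $d-1$ annuli and one cube, and the cells partition $\rn$ up to a null set. Since $\prod_i\sigma_i^{n_i}=1/\beta$, we have
\begin{equation}\label{taucell}
\beta|\sigma_d\xi_d|^{n_d}\le\tau(\xi)\le\rho^{d-1}\beta|\sigma_d\xi_d|^{n_d},\qquad \xi\in\omega_{k,j}.
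\end{equation}
All cells have the same measure $\mu=\beta(\rho-1)^{d-1}\prod_{i<d}v_{n_i}$. From $1\le(\rho-1)/\log\rho\le\rho$ we get
\begin{equation}\label{const}
\gamma\le\frac{v_{n_d}\,\mu}{\beta\,(d-1)!\,\log^{d-1}\rho}\le\rho^{d-1}\gamma .
\end{equation}
We set
\[
P_{k,j}=\chi_{\omega_{k,j}}(D),\qquad K_0=\sum_{k,j}P_{k,j}KP_{k,j},\qquad B_k=P_{k,0}VP_{k,0}.
\]
The operator $B_k$ is nonnegative, with trace $\mu\int V\,dx$. For fixed $k$ the cells are translates of each other, so $P_{k,j}VP_{k,j}$ is unitarily equivalent to $B_k$ for every $j$.

\begin{Lemma}\label{HS}
We have $\|K-K_0\|_{\HS}^2\lesssim M\log^{d-2}(e+M)$.
\end{Lemma}

\begin{proof}
Let $H(\eta)$ be the measure of the set of $\xi$ such that $\tau(\xi)\le1$, $\tau(\xi+\eta)\le1$, and $\xi$ and $\xi+\eta$ lie in different cells. On the Fourier side $K$ has the kernel $g(\xi')\wh V(\xi'-\xi)g(\xi)$. Therefore
\[
\|K-K_0\|_{\HS}^2\le b^{2/p}\int_{\rn}|\wh V(\eta)|^2H(\eta)\,d\eta .
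\]
We claim that
\begin{equation}\label{Hbound}
H(\eta)\lesssim\log^{d-2}\big(e+1/\tau(\eta)\big)\qquad\text{if }\tau(\eta)\ne0 .
\end{equation}
The right-hand side is at most $C\log^{d-2}(e+M)+C(M\tau(\eta))^{-1/2}$. By (i),
\[
\int_{\rn}|\wh V|^2\tau^{-1/2}\,d\eta\lesssim\|V\|_{4/3}^2\le M^{3/2},
\]
and $\|V\|_2^2\le M$. So the lemma follows from the claim.

To prove \eqref{Hbound}, let $a\in\Z^d$, put $u_i=2^{a_i}|\eta_i|^{n_i}$, and consider the sets
\[
E_i=\big\{\xi_i\in\R^{n_i}:\ u_i\le(|\xi_i||\xi_i+\eta_i|)^{n_i/2}<2u_i\big\}.
\]
Up to a null set, the set measured by $H(\eta)$ is covered by the products $E_1\times\cdots\times E_d$ with
\[
u_1\cdots u_d=2^{\bar a}\tau(\eta)\le1 .
\]
The larger of $|\xi_i|$ and $|\xi_i+\eta_i|$ is at least $|\eta_i|/2$. On $E_i$, the $n_i$th power of the smaller one is thus at most $C\min(u_i,u_i^2|\eta_i|^{-n_i})$. Hence
\begin{equation}\label{Ei}
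|E_i|\lesssim u_i\min(1,2^{a_i}).
\end{equation}

If $\xi$ and $\xi+\eta$ lie in different cells, let $i$ be the first index for which $\xi_i$ and $\xi_i+\eta_i$ lie in different annuli, and let $i=d$ if there is none. We assert that, when $i$ and the other variables are fixed, the admissible $\xi_i\in E_i$ form a set of measure at most
\begin{equation}\label{cross}
Cu_i2^{-|a_i|/n}.
\end{equation}
For $a_i<0$ this follows from \eqref{Ei}. For $a_i\ge0$, both $|\xi_i|$ and $|\xi_i+\eta_i|$ are comparable to $u_i^{1/n_i}$. If $i<d$, then $\xi_i$ lies within distance $|\eta_i|$ of one of boundedly many spheres of comparable radius. If $i=d$, the two points have the same index $k$, which is determined by the other variables. By \eqref{taucell} and the condition $\tau\le1$, the side length of the cubes satisfies $\sigma_d^{-1}\ge(\beta u_d)^{1/n_d}$. So $\xi_d$ lies in a ball of radius $Cu_d^{1/n_d}$ and within distance $|\eta_d|$ of one of boundedly many hyperplanes. In both cases the measure is at most $C|\eta_i|u_i^{1-1/n_i}=Cu_i2^{-a_i/n_i}$, which proves \eqref{cross}.

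From \eqref{Ei} and \eqref{cross} we obtain
\[
H(\eta)\lesssim\sum_{i=1}^d\ \sum_{m:\,2^m\tau(\eta)\le1}2^m\tau(\eta)\sum_{a:\,\bar a=m}2^{-|a_i|/n}\prod_{l\ne i}\min(1,2^{a_l}).
\]
Fix $m$, $a_i$, and the negative ones among the other $d-1$ coordinates of $a$. If these add up to $-q$, there are at most $(1+m_++|a_i|+q)^{d-2}$ choices for the remaining coordinates, and the product equals $2^{-q}$. The innermost sum is therefore at most $C(1+m_+)^{d-2}$. Summing in $m$ gives \eqref{Hbound}.
\end{proof}

\begin{Lemma}\label{cells}
Let $\phi(y)=(\rho^{-d-p}y^p-\rho/b)_+$. Then, for $s>0$,
\[
\nu(s,K_0)\le\frac{\rho\,v_{n_d}}{\beta s^p}\sum_k\tr B_k^p
\qquad\text{and}\qquad
\nu(\rho,K_0)\ge\frac{v_{n_d}}{\beta}\sum_k\tr\phi(B_k).
\]
\end{Lemma}

\begin{proof}
Suppose that $g$ does not vanish identically on $\omega_{k,j}$, and let $\zeta\in j+[0,1)^{n_d}$. By \eqref{beta} and \eqref{taucell}, we have $\tau\ge\beta|\zeta|^{n_d}/\rho$ on this cell. Hence
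\[
\nu(s,P_{k,j}KP_{k,j})\le\nu\big(s(\beta|\zeta|^{n_d}/\rho)^{1/p},B_k\big).
\]
We integrate in $\zeta$ and sum in $j$. An eigenvalue $y$ of $B_k$ contributes at most the measure of $\{\zeta:\beta|\zeta|^{n_d}<\rho(y/s)^p\}$, which is $\rho v_{n_d}\beta^{-1}(y/s)^p$. This proves the first inequality.

Next, let $y\in(0,1]$ be an eigenvalue of $B_k$, and suppose that $j+[0,1)^{n_d}$ meets the set
\[
\{\zeta:\ \rho/b\le\beta|\zeta|^{n_d}<\rho^{-d-p}y^p\}.
\]
The number of such $j$ is at least the measure of this set, which is $v_{n_d}\phi(y)/\beta$. For each of them, \eqref{beta} and \eqref{taucell} give
\[
1/b\le\inf_{\omega_{k,j}}\tau,\qquad \sup_{\omega_{k,j}}\tau<(y/\rho)^p<1 .
\]
On such a cell $g=\tau^{-1/(2p)}$, so $\nu(\rho,P_{k,j}KP_{k,j})$ is at least the number of eigenvalues of $B_k$ that exceed $\rho\sup_{\omega_{k,j}}\tau^{1/p}$, and $y$ is one of them. Counting the pairs $(y,j)$ with multiplicity gives the second inequality.
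\end{proof}

We introduce the kernels $F_k=\mu^{-1}|\wh{\chi_{\omega_{k,0}}}|^2$. They have the form
\[
F_k(y)=\beta F(y_1/\sigma_1,\dots,y_d/\sigma_d),
\]
where $F$ is an even function, independent of $k$, with $\int F\,dy=1$. The standard bounds for the Fourier transforms of a ball and of an interval give
\begin{equation}\label{Fdecay}
F(y)\lesssim\prod_{i<d}(1+|y_i|)^{-n_i-1}\prod_{l=1}^{n_d}(1+|y_{d,l}|)^{-2}.
\end{equation}

\begin{Lemma}\label{trace}
Assume in addition that $V^p\ge1/b$ on $\Omega$, and let $I=\int V^p\,dx$. Then
\[
\sum_k\tr B_k^p\le\frac{\rho\,\mu}{(d-1)!\,\log^{d-1}\rho}\,I\log_+^{d-1}M+CM .
\]
\end{Lemma}

\begin{proof}
Let $y_m$ be the positive eigenvalues of $B_k$ and let $u_m$ be corresponding orthonormal eigenfunctions. On the range of $P_{k,0}$, evaluation at $x$ is the inner product with a vector $e_x$ that satisfies $\|e_x\|_2^2=\mu$ and $\langle B_ke_x,e_x\rangle=\mu\,F_k*V(x)$. Thus
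\[
\sum_m|u_m(x)|^2\le\mu,\qquad \sum_my_m|u_m(x)|^2\le\mu\,F_k*\chi_\Omega(x).
\]
Put $\theta=\min(1,p-1)$ and $h(y)=\min(1,by)^\theta$. As $\chi_\Omega\le bV$, H\"older's inequality gives
\[
y_m^p\le\Big(\int_\Omega|u_m|^2\,dx\Big)^{p-1}\int_\Omega V^p|u_m|^2\,dx\le h(y_m)\int_\Omega V^p|u_m|^2\,dx .
\]
The function $h$ is concave and nondecreasing, and $h(0)=0$. By Jensen's inequality, $\sum_mh(y_m)|u_m|^2\le\mu\,h(F_k*\chi_\Omega)$. It follows that
\begin{equation}\label{layer}
\sum_k\tr B_k^p\le\mu\int_0^1\Big(\int_\Omega V^pZ_t\,dx\Big)\theta t^{\theta-1}\,dt,
\end{equation}
where $Z_t(x)=\#\{k:\ b\,F_k*\chi_\Omega(x)>t\}$.

By \eqref{Fdecay}, $F$ is dominated by a sum, with summable coefficients, of normalized characteristic functions of centered rectangles containing $[-2,2]^n$. Hence
\[
F_k*\chi_\Omega(x)\lesssim\M\chi_\Omega(x')\qquad\text{for all }x'\in x+\prod_i[0,\sigma_i]^{n_i}.
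\]
So if $k$ is counted by $Z_t(x)$, this rectangle is contained in $\Omega_t=\{\M\chi_\Omega>ct\}$. By (ii), $|\Omega_t|\lesssim Mt^{-2}$.

Let $\ell_i(x)$ be the $n_i$-dimensional measure of the section of $\Omega_t$ through $x$ in the direction of the $i$th factor, and let $\Lambda=\ell_1\cdots\ell_d$. Every $k$ counted by $Z_t(x)$ satisfies $\sigma_i^{n_i}\le\ell_i(x)$ for all $i$. Since $\beta\le1$, this implies
\[
k_i\ge-\log_\rho\ell_i(x)\quad(i<d),\qquad \bar k\le\log_\rho\ell_d(x).
\]
The cubes $k+[0,1)^{d-1}$ are therefore contained in a translate of the standard simplex dilated by $\log_+\Lambda(x)/\log\rho+d$. Comparing volumes,
\begin{equation}\label{simplex}
Z_t(x)\le\frac{(\log_+\Lambda(x)+d)^{d-1}}{(d-1)!\,\log^{d-1}\rho}.
\end{equation}

By \eqref{LW}, $\int\Lambda^{1/(d-1)}dx\le|\Omega_t|^{d/(d-1)}\lesssim M^{d/(d-1)}t^{-4}$. So the function $Y=t^{4(d-1)}\Lambda/M$ satisfies
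\[
\int_{\rn}\log_+^{d-1}Y\,dx\lesssim\int_{\rn}Y^{\frac1{d-1}}\,dx\lesssim M .
\]
We insert $\log_+\Lambda\le\log_+M+\log_+Y+4d\log(1/t)$ in \eqref{simplex} and use the inequality $(r+r')^{d-1}\le\rho r^{d-1}+C(r')^{d-1}$ for $r,r'\ge0$. This gives
\[
\int_\Omega V^pZ_t\,dx\le\frac{\rho\,I\log_+^{d-1}M}{(d-1)!\,\log^{d-1}\rho}+CM\log^{d-1}(e/t).
\]
Together with \eqref{layer}, this proves the lemma.
\end{proof}

\begin{Prop}\label{block}
Let $b>1$ and $s,\delta>0$. If $b^{-1}\chi_\Omega\le V^p\le\chi_\Omega$ for some set $\Omega$ of finite measure, and $I=\int V^p\,dx$, then
\[
\nu(s,K)\le(1+\delta)\gamma s^{-p}I\log_+^{d-1}I+C(b,s,\delta,p,\bn)\,I .
\]
\end{Prop}

\begin{proof}
By \eqref{fan}, \eqref{cheb}, the three preceding lemmas and \eqref{const},
\begin{align*}
\nu(s,K)&\le\nu(s/\rho,K_0)+C\|K-K_0\|_{\HS}^2\\
&\le\rho^{p+d+1}\gamma s^{-p}I\log_+^{d-1}M+CM\log^{d-2}(e+M).
\end{align*}
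We choose $\rho$ with $\rho^{p+d+1}<1+\delta$. Since $I\le M\le bI$, the claim follows.
\end{proof}

\section{General potentials}\label{S:general}

We now split a general potential into widely separated ranges of values. Proposition~\ref{block} handles each range, and Corollary~\ref{cwikel} shows that their interaction is negligible.

\begin{proof}[Proof of \eqref{mainineq}]
Fix $0<\delta<1/10$ and $1<r<p$. Let $m\ge3$ be an integer and let $q>1$; both will be taken large depending only on $\delta,r,p,\bn$. Put $b=q^m$.

There is $j_0\in\Z$ such that the sets $\{q^j\le V^p<q^{j+1}\}$ with $j\equiv j_0$ or $j\equiv j_0-1\pmod m$ contribute at most $2I/m$ to $\int V^p\,dx$. Let $V'$ be the restriction of $V$ to their union. For large $m$, Corollary~\ref{cwikel} gives
\begin{equation}\label{rest}
\nu(\delta,A_{V'})\le\delta\,\Phi(I).
\end{equation}
For $l\in\Z$ we set
\[
a_l=q^{j_0}b^l,\qquad \Omega_l=\{qa_{l-1}\le V^p<a_l/q\},\qquad E_l=\{a_{l-1}\le\tau<a_l\}.
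\]
Then $V=V'+\sum_lV\chi_{\Omega_l}$. For $j\in\Z$, the operator
\[
A_j=\sum_{l\in\Z}\chi_{\Omega_l}A_V\chi_{E_{l-j}}(D)
\]
is an orthogonal direct sum.

Let $j\le-1$. Then $V(x)^p/\tau(\xi)\le q^{-|j|}$ for $x\in\Omega_l$ and $\xi\in E_{l-j}$. So for large $q$,
\begin{equation}\label{low}
\sum_{j\le-1}\|A_j\|\le\sum_{j\le-1}q^{-|j|/(2p)}\le\delta .
\end{equation}

Let $j\ge1$. The $l$th summand of $A_j$ is the product of $U_l^{1/2}\tau(D)^{-1/(2r)}$ and a contraction, where
\[
U_l=a_{l-j}^{1/r-1/p}\,V\chi_{\Omega_l}.
\]
Since $a_{l-j}\le q^{-j}V^p$ on $\Omega_l$, we have $\int U_l^r\,dx\le q^{-j(1-r/p)}\int_{\Omega_l}V^p\,dx$. Corollary~\ref{cwikel} and the superadditivity of $\Phi$ yield
\[
\nu(s,A_j)\le C\,\Phi\big(s^{-2r}q^{-j(1-r/p)}I\big),\qquad s>0,
\]
with $C$ independent of $q$ and $m$. For large $q$ it follows that
\begin{equation}\label{high}
\nu(\delta2^{-j},A_j)\le\delta2^{-j}\Phi(I),\qquad j\ge1 .
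\end{equation}
In particular $\|A_j\|\le\delta2^{-j}$ for all large $j$. Thus $\sum_jA_j$ converges in norm. Its sum is $A_V-A_{V'}$, as one sees by multiplying by $\chi_{\Omega_l}$ on the left and by $\chi_{E_{l'}}(D)$ on the right. From \eqref{BSid}, \eqref{fan} and \eqref{rest}--\eqref{high} we conclude that
\[
N(\tau^{1/p},V)\le\nu(1-3\delta,A_0)+2\delta\,\Phi(I).
\]

A dilation makes the $l$th summand of $A_0$ unitarily equivalent to $V_l^{1/2}g(D)$, where $g$ is as in Section~\ref{S:core} and
\[
V_l(x)=a_l^{-1/p}(V\chi_{\Omega_l})(a_l^{-1/n}x).
\]
The potential $V_l$ satisfies the hypothesis of Proposition~\ref{block}, and $\int V_l^p\,dx=\int_{\Omega_l}V^p\,dx$. We apply that proposition with $s=(1-3\delta)^2$ and sum in $l$, obtaining
\[
N(\tau^{1/p},V)\le\frac{(1+\delta)\gamma}{(1-3\delta)^{2p}}\,I\log_+^{d-1}I+2\delta\,\Phi(I)+CI .
\]
As $\Phi(I)\le2I\log_+^{d-1}I+CI$, inequality \eqref{mainineq} follows on taking $\delta$ small.
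\end{proof}

\begin{proof}[Proof of \eqref{weyl}]
The upper bound is a consequence of \eqref{mainineq}. For the lower bound we may assume, by monotone convergence and homogeneity, that $0\le V\le1$ and that $V$ has bounded support. Let $L^n=\lambda^p$. We fix $b$ and $\rho$, and apply the construction of Section~\ref{S:core} to $V_L=V(\cdot/L)$. By \eqref{dil}, \eqref{BSid} and Lemmas~\ref{HS} and~\ref{cells},
\begin{equation}\label{lower}
N(\tau^{1/p},\lambda V)\ge\nu(1,K)\ge\frac{v_{n_d}}{\beta}\sum_k\tr\phi(B_k)-O(L^n\log^{d-2}L).
\end{equation}
Let $\mathcal K_L$ be the set of $k$ for which $\sigma_i\le L/\log L$ for all $i\le d$. These are the lattice points of a simplex, and
\[
\#\mathcal K_L=(1+o(1))\frac{\log^{d-1}(L^n)}{(d-1)!\,\log^{d-1}\rho}.
\]

We compute $\tr\phi(B_k)$ by the usual moment argument for Szeg\H{o}'s theorem (see \cite{GS}). Write $P=P_{k,0}$. By the continuity of translations in $L^2$ and dominated convergence,
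\[
\|PV_L-V_LP\|_{\HS}^2=\mu\int_{\rn}F_k(y)\,\|V_L-V_L(\cdot-y)\|_2^2\,dy=o(L^n)
\]
uniformly for $k\in\mathcal K_L$. Also $\|PV_L^j\|_{\HS}^2=O(L^n)$ for $j\ge1$. The identity
\[
PV_L^mP-B_k^m=\sum_{j=1}^{m-1}PV_L^j\,(1-P)V_LP\,B_k^{m-1-j}
\]
then shows that $\tr B_k^m=\mu L^n\int V^m\,dx+o(L^n)$ for every $m\ge1$. Approximating the continuous function $\phi(y)/y$ uniformly on $[0,1]$ by polynomials, we get
\[
\tr\phi(B_k)=\mu L^n\int_{\rn}\phi(V)\,dx+o(L^n),
\]
uniformly for $k\in\mathcal K_L$. We keep only these terms in \eqref{lower} and use \eqref{const}. This gives
\[
\liminf_{\lambda\to\infty}\frac{N(\tau^{1/p},\lambda V)}{\lambda^p\log^{d-1}(\lambda^p)}\ge\gamma\int_{\rn}\big(\rho^{-d-p}V^p-\rho/b\big)_+\,dx .
\]
Letting $b\to\infty$ and then $\rho\to1$ completes the proof of Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Choose $p>1$ with $sp\ge1$. By H\"older's inequality, the nonzero elements of the subspace satisfy $\int\tau^{1/p}|\wh u|^2\,d\xi<E^{1/p}\|u\|_2^2$. We apply \eqref{mainineq} to $V=E^{1/p}\chi_\Omega$.

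(b) We may assume that the left-hand side is finite. Let $p=1/s$ and $\varrho=\sum_j|u_j|^2$, and put $\Gamma=(\gamma+\ve)\log^{d-1}m+C$ with $C\ge1$ as in \eqref{mainineq}. For every $U\ge0$,
\[
\min\{m,N(\tau^{1/p},U)\}\le\Gamma\int_{\rn}U^p\,dx .
\]
This is trivial if the integral exceeds $m$, and follows from \eqref{mainineq} otherwise.

Let $V\ge0$ be bounded with bounded support, and restrict the form of $\tau(D)^s-V$ to the span of the $u_j$. For $t>0$, the restriction has at most $\Gamma\int(V-t)_+^p\,dx$ eigenvalues below $-t$. Integrating in $t$ bounds the sum of its negative eigenvalues, and hence its trace, from below:
\[
\sum_{j=1}^m\int_{\rn}\tau^s|\wh{u_j}|^2\,d\xi\ge\int_{\rn}\Big(V\varrho-\frac{\Gamma}{p+1}V^{p+1}\Big)dx .
\]
As $V$ increases to $(\varrho/\Gamma)^s$, the right-hand side increases to $(1+s)^{-1}\Gamma^{-s}\int\varrho^{1+s}\,dx$.
\end{proof}

% In Corollary 1.3(a), \g stands for \gamma; to compile, put \newcommand{\g}{\gamma} in the preamble.
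\end{document}
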